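\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic stability of the three dimensional Lamb-Oseen vortex under large perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Wayne showed that the planar Lamb-Oseen vortex is globally stable, whatever its circulation. In three dimensions, Bedrossian, Germain and Harrop-Griffiths obtained stability under perturbations which are small in a critical norm. We prove that, for every circulation, the vortex in $\R^3$ is asymptotically stable under axisymmetric $L^2$-perturbations of arbitrary size, with swirl. No symmetry is needed if the circulation is less than $2\pi e$ in absolute value, or if the perturbation is small in $L^2$.
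\end{abstract}

\section{Introduction}

We study the incompressible Navier-Stokes equations in $\R^3$ with unit viscosity,
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0 .
\end{equation}
If $u$ is a solution, so is $\lambda u(\lambda x,\lambda^2t)$ for $\lambda>0$. A solution which is fixed by all these scalings is called self-similar.

Write $x=(x',x_3)$, and let $(r,\theta,x_3)$ be cylindrical coordinates, so that $r=|x'|$. For a vector field $u=u_re_r+u_\theta e_\theta+u_3e_3$ we put $u'=(u_1,u_2)$. We call $u$ axisymmetric if its three cylindrical components do not depend on $\theta$. The swirl $u_\theta$ is not required to vanish. The Lamb-Oseen vortex of circulation $\alpha\in\R$ is the self-similar solution
\begin{equation}\label{V}
V(x,t)=\frac{\beta g(\xi)}{r}\,e_\theta,\qquad \beta=\frac{\alpha}{2\pi},\quad \xi=\frac{r^2}{4t},\quad g(\xi)=1-e^{-\xi}.
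\end{equation}
Its initial value is the straight vortex filament $\beta e_\theta/r$, which is $(-1)$-homogeneous and singular on the $x_3$-axis. The number $|\alpha|$ is the Reynolds number of the vortex.

In the plane, Gallay and Wayne \cite{GW} proved that $V$ attracts every flow with integrable vorticity and circulation $\alpha$. Their proof rests on the scalar transport equation for the vorticity. Perturbations of finite energy in planar exterior domains were treated, for small $\alpha$, in \cite{IKL,GMa}. Flows in a layer, which become two dimensional as $t\to\infty$, were studied in \cite{RM}.

Less is known in $\R^3$, where vortex lines are stretched. For small $\alpha$ and small perturbations one has the theory of Giga and Miyakawa \cite{GM}. Bedrossian, Germain and Harrop-Griffiths \cite{BGH} proved, for every $\alpha$, that $V$ is stable under perturbations of the vorticity which are small in a certain scale invariant norm. They point out that their result does not exclude other self-similar solutions, far from $V$, with the same initial value. Conditional uniqueness results were given in \cite{BG}.

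Stability under \emph{arbitrary} $L^2$-perturbations is known for several small singular flows: for Landau solutions by Karch and Pilarczyk \cite{KP}, for homogeneous solutions with a logarithmic singularity on a line by Li and Yan \cite{LY}, and for other classes of flows in \cite{KPS,BP}. In these works the stretching term is absorbed by the dissipation. This requires the flow to be small, and requires a Hardy-type inequality which fails for the weight $r^{-2}$ produced by a vortex. In this paper we take up the problem of the stability of $V$ in $\R^3$ under large perturbations, and we solve it for axisymmetric flows at all Reynolds numbers.

Let $t_0>0$, and let $L^2_\sigma$ be the space of divergence free fields in $L^2(\R^3)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2$. The perturbation $w=u-V$ satisfies
\begin{equation}\label{W}
\left\{
\begin{aligned}
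&\partial_tw-\Delta w+w\cdot\nabla w+V\cdot\nabla w+w\cdot\nabla V+\nabla q=0,\qquad t>t_0,\\
&\dive w=0,\qquad w(t_0)=w_0\in L^2_\sigma .
\end{aligned}
\right.
\end{equation}
By a \emph{weak solution} we mean a weakly continuous map $w:[t_0,\infty)\to L^2_\sigma$, with $\nabla w\in L^2_{loc}([t_0,\infty),L^2)$, which solves \eqref{W} in the sense of distributions and satisfies
\begin{equation}\label{EI}
\frac12\|w(t)\|^2+\int_s^t\|\nabla w\|^2d\tau\le\frac12\|w(s)\|^2-\int_s^t(w\cdot\nabla V,w)\,d\tau,\qquad \forall\, t\ge s,
\end{equation}
for $s=t_0$ and for almost every $s>t_0$. Such times $s$ are called \emph{admissible}.

Since $V$ and its derivatives are bounded for $t\ge t_0$, Leray's theory \cite{Leray,RRS} applies to \eqref{W} with the usual proofs. Thus a weak solution exists for each $w_0$, and it can be chosen axisymmetric if $w_0$ is. If $s$ is admissible and $w(s)\in H^1$, then $w$ coincides with the strong solution in $C([s,T^*),H^1)\cap L^2_{loc}([s,T^*),H^2)$. This solution is smooth for $s<t<T^*$, and $T^*=\infty$ if its $H^1$ norm stays bounded.

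From \eqref{EI} alone one gets only $\|w(t)\|=O(t^{C|\alpha|})$. For axisymmetric solutions the power can be replaced by a logarithm.

\begin{prop}\label{propE}
There is an absolute constant $C$ such that, for every $\alpha\in\R$, every axisymmetric weak solution $w$ of \eqref{W} and every admissible $s$,
\begin{equation}\label{log}
\|w(t)\|\le C(1+|\alpha|)\Big(1+\ln\frac ts\Big)\|w(s)\|,\qquad \forall\, t\ge s .
\end{equation}
\end{prop}

We now state the stability results. The first one involves no symmetry.

\begin{thm}\label{thmS}
For every $\alpha\in\R$ there exist $\epsilon_0>0$ and $C$, depending only on $\alpha$, with the following property. If $\|w_0\|\le\epsilon_0t_0^{1/4}$, then every weak solution of \eqref{W} is smooth for $t\ge 2t_0$, satisfies $\|w(t)\|\le C\|w_0\|$ for all $t\ge t_0$, and
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|w(t)\|+\sqrt t\,\|\nabla w(t)\|\big)=0 .
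\end{equation}
\end{thm}

The second one is our main result. It places no restriction on the size of $w_0$.

\begin{thm}\label{thmL}
Let $t_0>0$, $w_0\in L^2_\sigma$, and let $w$ be a weak solution of \eqref{W}. Assume one of the following:
\begin{enumerate}
\item[(i)] $\alpha\in\R$ is arbitrary and $w$ is axisymmetric;
\item[(ii)] $|\alpha|<2\pi e$.
\end{enumerate}
Then $w$ is smooth for large $t$ and satisfies \eqref{decay}.
\end{thm}

Theorem \ref{thmL} is deduced from Theorem \ref{thmS} by showing that $\|w(t)\|$ grows more slowly than $t^{1/4}$. Let
\[
\rho=(|x'|^2+t)^{1/2}.
\]
Since $|\nabla V|\le C|\alpha|\rho^{-2}$, the main point in Theorem \ref{thmS} is to estimate $\iint|w'|^2\rho^{-2}dxdt$. At a fixed time $\|f/\rho\|$ is not controlled by $\|\nabla f\|$, because there is no Hardy inequality in the plane. The idea of Li and Yan \cite{LY} is that a singularity along a line becomes harmless once one factor $|x'|$ is exchanged for the distance to a point:
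\[
\int_{\R^3}\frac{|f|^2}{|x'||x|}dx\le C\int_{\R^3}|\nabla f|^2dx .
\]
They estimate $f$ away from the axis by integrating along rays, and then carry this estimate to the axis by integrating across. Like them, we rely on a Hardy-type inequality. Ours has a similar form in space-time, with the parabolic distance $\rho$ in the role of $|x|$ and with integration in time in the role of integration along rays.

\begin{thm}\label{thmH}
Let $0<s<T<\infty$, $F\in L^2(\R^3\times(s,T))$, and let $f\in C([s,T],L^2)\cap L^2((s,T),H^1)$ solve $\partial_tf=\Delta f+\dive F$. Then, with an absolute constant $C$,
\begin{equation}\label{H}
\int_s^T\!\!\int_{\R^3}\frac{|f|^2}{|x'|\,(|x'|^2+t)^{1/2}}\,dxdt\le C\Big(\|f(s)\|^2+\int_s^T\|F\|^2dt\Big).
\end{equation}
\end{thm}

To pass from this elementary inequality to the linearization at a vortex of any strength, we use the planar spectral gap of \cite{GW}.

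\begin{rmk}
Proposition \ref{propE} also gives uniqueness for the singular filament. Let $w$ be axisymmetric, and a weak solution on $[s,\infty)$ for almost every $s>0$. If $\|w(s)\|=o(1/|\ln s|)$ as $s\to0$, then \eqref{log} forces $w=0$. If $V+w$ is self-similar, or discretely self-similar, then $\|w(s)\|=O(s^{1/4})$. So the additional self-similar solutions left open in \cite{BGH} do not exist among the axisymmetric flows which differ from $V$ by such a finite energy solution.
\end{rmk}

\begin{rmk}
The proof of Proposition \ref{propE} starts from the energy-Casimir functional behind Rayleigh's criterion \cite{Ray} for inviscid swirling flows; see Arnold \cite{Ar} and Szeri and Holmes \cite{SH}. Gallay and \v Sver\'ak \cite{GS} used Arnold's method to study the local stability of the viscous planar vortex. What we add is that the functional of $V$ is dissipated by viscosity at all amplitudes, and that it has a modification which is equivalent to the square of the $L^2$ norm.
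\end{rmk}

\begin{rmk}
We do not settle the case of large perturbations without symmetry when $|\alpha|\ge2\pi e$. There Theorem \ref{thmS} gives only an alternative: either \eqref{decay} holds, or $\|w(t)\|>\epsilon_0t^{1/4}$ for almost every $t$.
\end{rmk}

In Section \ref{sec2} we estimate $V$ and construct the functional from a family of barriers. Section \ref{sec3} contains the proof of Proposition \ref{propE}. In Section \ref{sec4} we prove Theorem \ref{thmH} and apply it to the linearized equations. The two stability theorems follow in Section \ref{sec5}.

\section{Estimate of the vortex $V$ and a family of barriers}\label{sec2}

In this section and the next, $C$ denotes an absolute constant. Let $\Omega=\beta g/r^2$ be the angular velocity of $V$, and let $\omega=\frac{\alpha}{4\pi t}e^{-\xi}$, so that $\operatorname{curl}V=\omega e_3$.

\begin{lem}\label{lemV}
We have
\begin{equation}\label{Vb}
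\rho|V|+\rho^2\big(|\nabla V|+|\Omega|+|\omega|\big)+\rho^3|\nabla\omega|\le C|\alpha| ,
\end{equation}
and, for any vector field $w$,
\begin{equation}\label{str}
-(w\cdot\nabla V)\cdot w=\frac{2\beta}{r^2}(g-\xi g')\,w_rw_\theta,\qquad |(w\cdot\nabla V)\cdot w|\le\frac{|\beta|}{4et}|w|^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $V=\Omega\,(-x_2,x_1,0)$, we have $(w\cdot\nabla V)\cdot w=r\partial_r\Omega\,w_rw_\theta$ and $|\nabla V|\le C(|\Omega|+r|\partial_r\Omega|)$. Moreover
\[
r\partial_r\Omega=-\frac{2\beta}{r^2}(g-\xi g'),\qquad 0\le g-\xi g'=\int_0^\xi ye^{-y}dy\le\min\{1,\xi/e\}.
\]
Together with $0\le g\le\min\{1,\xi\}$ and the formula for $\omega$, this gives the lemma.
\end{proof}

We now express the angular velocity $g/\xi$ as a function of the angular momentum $g$, and extend this function to the real line. Set
\[
\Theta(\sigma)=
\begin{cases}
(3-e^{\sigma})/2, & \sigma\le0,\\
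\sigma/X,\quad X=-\ln(1-\sigma), & 0<\sigma<1,\\
0, & \sigma\ge1 .
\end{cases}
\]
Then $\Theta$ is continuous and nonincreasing, and $0\le\Theta\le3/2$. On $(-\infty,1)$ the function $\phi=-\Theta'$ is locally Lipschitz, and
\begin{equation}\label{phi}
\phi=\frac{e^\sigma}2\le\frac12\quad\text{for }\sigma\le0,\qquad \phi=\frac{e^X-1-X}{X^2}>\frac12\quad\text{for }0<\sigma<1 .
\end{equation}
For $\mu\in\R$ and $\xi>0$, let $\sigma(\mu,\xi)$ be the unique solution of
\begin{equation}\label{sig}
\sigma-\xi\Theta(\sigma)=\mu .
\end{equation}
The profile $g$ solves $g''+g'=0$. The next lemma shows that $\sigma(\mu,\cdot)$ is a supersolution of this equation when $\mu>0$, and a subsolution when $\mu<0$.

\begin{lem}\label{lemB}
The function $\sigma$ is Lipschitz, $\sigma_\xi$ is continuous, $\sigma_{\xi\xi}$ is locally bounded, and $\sigma(0,\xi)=g(\xi)$. Almost everywhere,
\begin{equation}\label{bar}
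0\le\sigma_\mu\le1,\qquad \sigma_\xi=\Theta(\sigma)\sigma_\mu,\qquad \mu\,(\sigma_{\xi\xi}+\sigma_\xi)\le0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\Theta(g(\xi))=g(\xi)/\xi$, we have $\sigma(0,\xi)=g(\xi)$. If $\mu\ge1$, then $\sigma=\mu$ and \eqref{bar} is clear. If $\mu<1$, then $\sigma<1$, and differentiation of \eqref{sig} gives
\[
\sigma_\mu=\frac1{1+\xi\phi},\qquad \sigma_\xi=\frac{\Theta}{1+\xi\phi},\qquad \sigma_{\xi\xi}+\sigma_\xi=\frac{\Theta\,Q}{(1+\xi\phi)^3},
\]
where $\Theta,\phi,\phi'$ are evaluated at $\sigma$ and
\[
Q=\phi^2\xi^2+(2\phi-2\phi^2-\phi'\Theta)\,\xi+1-2\phi .
\]
As $\sigma\to1^-$ we have $\phi\sim X^{-2}e^X$ and $\phi'\sim X^{-2}e^{2X}$. So $\sigma_\xi$ and $\sigma_{\xi\xi}$ tend to zero, locally uniformly in $\xi>0$. It remains to show that $\mu Q\le0$.

Fix $\sigma\in(0,1)$ and regard $Q$ as a quadratic polynomial in $\xi$. By \eqref{phi}, its leading coefficient is positive and its constant term is negative. So it has exactly one positive root, where it changes sign from negative to positive. The value of $\mu$ corresponding to $\xi$ is $\Theta(\sigma)(X-\xi)$. At $\xi=X$ we have $\mu=0$, and hence $Q=0$ because $g''+g'=0$. Thus the root is $X$, and $\mu Q\le0$.

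If $\sigma<0$, then $\mu<0$, $\phi'=\phi$ and $\Theta=\frac32-\phi$. Therefore
\[
Q=\phi^2\xi^2+\phi\Big(\frac12-\phi\Big)\xi+1-2\phi\ge0 . \qedhere
\]
\end{proof}

Let $\psi$ be the odd function with $\psi(y)=y$ for $0\le y\le2$ and $\psi(y)=4-4/y$ for $y\ge2$. It is of class $C^{1,1}$, and
\begin{equation}\label{psi}
|\psi|\le4,\qquad 0<\psi'\le1,\qquad y\psi''\le0,\qquad |\psi-y\psi'|\le4\cdot\mathbf 1_{\{|y|>2\}} .
\end{equation}
For $0<\delta\le1/4$ define
\[
N(\mu,\xi)=\sigma(\mu,\xi)-g(\xi)+\delta\xi\,\psi(\mu/\xi).
\]
Then $N(0,\xi)=0$, $N_\mu\le2$ and $|N_\xi|\le C$. If $\xi$ stays in a compact subset of $(0,\infty)$, then $N_\mu$ has a positive lower bound: use $\delta\psi'$ for bounded $\mu$, and $\sigma_\mu$ for large $|\mu|$. So $\mu\mapsto N(\mu,\xi)$ has an increasing inverse $\eta\mapsto P(\eta,\xi)$, and $P$ is Lipschitz on $\R\times[\xi_1,\xi_2]$ whenever $0<\xi_1<\xi_2<\infty$. Let
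\[
K(\eta,\xi)=\int_0^\eta P(y,\xi)\,dy=\max_{\lambda\in\R}\Big(\eta\lambda-\int_0^\lambda N(\mu,\xi)\,d\mu\Big).
\]
The maximum is attained at $\lambda=P$. The function $K$ is of class $C^1$, and
\begin{equation}\label{Kid}
K=\int_0^P\mu N_\mu\,d\mu,\qquad K_\eta=P,\qquad K_\xi=-\int_0^PN_\xi\,d\mu .
\end{equation}
For $\delta=0$, $K/\xi$ would be the energy-Casimir density of the swirl $g+\eta$ relative to $g$. That density need not be integrable for an $L^2$-perturbation. The term with $\delta$, a truncated Yosida regularization, removes this defect.

\begin{lem}\label{lemK}
The following statements hold.
\begin{enumerate}
\item[(i)] $\displaystyle\frac{\eta^2}4\le K\le\frac{\eta^2}{2\delta}$, \ $\delta|P|\le|\eta|$, \ $\delta P^2\le16K$, \ $|P-\eta|\le3\xi$, \ and $|K_\xi|\le C|P|$.
\item[(ii)] The function $R=\xi K_\xi-K+\frac12\eta^2+g\eta-\xi g'P$ satisfies $|R|\le C\xi\sqrt{\delta K}$.
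\item[(iii)] If $\eta\in H^1_{loc}(0,\infty)$ and $\lambda(\xi)=P(\eta(\xi),\xi)$, then almost everywhere
\[
(\lambda-\lambda')\eta'\le\frac{d}{d\xi}\Big[(K+K_\xi)(\eta(\xi),\xi)\Big]+32\,\delta\,\frac{\eta^2}{\xi}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\mu\ge2\xi$, then $N\ge\sigma-g\ge\mu-\xi\ge\mu/2$. If $\mu\le-2\xi$, then $N\le\sigma\le\mu+\frac32\xi\le\mu/4$. Hence
\begin{equation}\label{far}
|P|\le4|\eta|\qquad\text{whenever }|P|\ge2\xi .
\end{equation}
For $|\mu|\le2\xi$ we have $N_\mu\ge\delta$. Since also $N_\mu\le2$, we get $|\eta|/2\le|P|\le|\eta|/\delta$ in all cases, and this gives the two bounds for $K$.

If $|P|\le2\xi$, then $K\ge\delta P^2/2$ by \eqref{Kid}. Otherwise $K\ge\eta^2/4\ge P^2/64$ by \eqref{far}. So $\delta P^2\le16K$. The last two bounds follow from $\mu-N=g-\xi\Theta-\delta\xi\psi$ and from \eqref{Kid}.

(ii) Let $y=\mu/\xi$ and $G=N+g=\sigma+\delta\xi\psi(y)$. Since $\frac12\eta^2+g\eta=\int_0^PGG_\mu\,d\mu$, the identities \eqref{Kid} give
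\[
R=\int_0^P\big[(G-\mu)G_\mu-\xi G_\xi\big]d\mu .
\]
By \eqref{sig} and \eqref{bar},
\[
G-\mu=\xi(\Theta+\delta\psi),\qquad G_\mu=\sigma_\mu+\delta\psi',\qquad G_\xi=\Theta\sigma_\mu+\delta(\psi-y\psi').
\]
The terms without $\delta$ cancel, and the integrand equals
\[
\delta\xi\big[\Theta\psi'+\psi\sigma_\mu+\delta\psi\psi'-(\psi-y\psi')\big].
\]
The bracket is bounded by \eqref{psi}. So $|R|\le C\delta\xi|P|\le C\xi\sqrt{\delta K}$, by (i).

(iii) We have $\eta=N(\lambda,\xi)$, and $N$ is increasing in $\mu$. Therefore $\lambda'\eta'\ge\lambda'N_\xi(\lambda,\xi)$ almost everywhere. By Lemma \ref{lemB}, the function $(\lambda,\xi)\mapsto\int_0^\lambda N_\xi\,d\mu$ is of class $C^1$. So \eqref{Kid} gives
\[
\frac{d}{d\xi}\Big[(K+K_\xi)(\eta(\xi),\xi)\Big]=\lambda\eta'-\lambda'N_\xi(\lambda,\xi)-\int_0^\lambda(N_{\xi\xi}+N_\xi)\,d\mu .
\]
Now
\[
N_{\xi\xi}+N_\xi=\sigma_{\xi\xi}+\sigma_\xi+\frac{\delta y^2\psi''}{\xi}+\delta(\psi-y\psi').
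\]
By \eqref{bar}, \eqref{psi} and \eqref{far},
\[
\int_0^\lambda(N_{\xi\xi}+N_\xi)\,d\mu\le4\delta(|\lambda|-2\xi)_+\le32\,\delta\,\frac{\eta^2}{\xi}.
\]
This proves (iii).
\end{proof}

\section{Energy of axisymmetric perturbations}\label{sec3}

\noindent\emph{Proof of Proposition \ref{propE}.}
If $\alpha=0$, the estimate follows from \eqref{EI}. Let $\alpha\neq0$, fix an admissible $s$ and a time $T>s$, and set
\[
\eta=\frac{rw_\theta}{\beta},\qquad d\nu=\frac{\beta^2dx}{r^2}.
\]
We regard $\eta$ as a function of $(\xi,x_3,t)$. On axisymmetric functions $d\nu=\pi\beta^2\xi^{-1}d\xi dx_3$, which does not depend on $t$. We also have $|\nabla\eta|^2=\frac\xi t\eta_\xi^2+(\partial_3\eta)^2$. The $e_r$ and $e_3$ components of $\operatorname{curl}w$ are $-\beta\partial_3\eta/r$ and $\beta\partial_r\eta/r$, and $|w_\theta|/r\le|\nabla w|$. Hence
\begin{equation}\label{eta}
\int\eta^2d\nu=\|w_\theta\|^2,\qquad \int|\nabla\eta|^2d\nu\le\|\nabla w\|^2,\qquad \int\frac{\eta^2}{r^2}d\nu\le\|\nabla w\|^2 .
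\end{equation}

The angular momentum $ru_\theta=\beta(g+\eta)$ solves $(\partial_t+w\cdot\nabla-\Delta+\frac2r\partial_r)(ru_\theta)=0$ for $r>0$. With the time derivative taken at fixed $\xi$, this reads
\begin{equation}\label{eqeta}
\partial_t\eta=\frac\xi t(\eta_{\xi\xi}+\eta_\xi)+\partial_3^2\eta-w\cdot\nabla(\eta+g).
\end{equation}
Let $0<\delta\le1/4$ be a number to be chosen, and put
\[
B=K(\eta,\xi)-\frac12\eta^2,\qquad b=P(\eta,\xi)-\eta,
\]
\[
H(t)=\frac12\|w\|^2+\int B\,d\nu=\frac12\big(\|w_r\|^2+\|w_3\|^2\big)+\int K\,d\nu .
\]
By Lemma \ref{lemK} (i),
\begin{equation}\label{equiv}
\frac14\|w\|^2\le H\le\frac1{2\delta}\|w\|^2,\qquad |b|+|K_\xi|\le\frac C\delta|\eta|,\qquad |B|\le\min\Big\{\frac{\eta^2}\delta,\ 3\xi|\eta|\Big\}.
\end{equation}

\noindent\textbf{Claim.} For $s\le t\le T$,
\begin{equation}\label{claim}
\int B\,d\nu\,\bigg|_s^t\le\int_s^t\Big[\|\nabla w\|^2+(w\cdot\nabla V,w)+\frac{C(1+|\beta|)\sqrt\delta}{\tau}H\Big]d\tau .
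\end{equation}

Let $\chi=\chi_1(\xi)\chi_2(x_3)$, where $\chi_1\in C_c^\infty(0,\infty)$ and $\chi_2\in C_c^\infty(\R)$ take values in $[0,1]$. Near the support of $\chi$ the problem is two dimensional. By Ladyzhenskaya's inequality, $w$ and $\eta$ belong there to $L^4$ in space-time, and \eqref{eqeta} shows that $\partial_t\eta\in L^2H^{-1}$. Since $P$ is Lipschitz there, $\chi b\in L^2H^1$. Mollification in time therefore justifies the chain rule: the function $\int\chi B\,d\nu$ is absolutely continuous on $[s,T]$, and its derivative is $A_1+A_2+A_3$, where
\[
A_1=\int\frac\xi t\big[\chi b-\partial_\xi(\chi b)\big]\eta_\xi\,d\nu,\qquad A_2=-\int\partial_3(\chi b)\,\partial_3\eta\,d\nu,
\]
\[
A_3=-\int\chi b\,w\cdot\nabla(\eta+g)\,d\nu .
\]

By Lemma \ref{lemK} (iii), for almost every $(x_3,t)$,
\[
(b-\partial_\xi b)\eta_\xi\le\partial_\xi(B+K_\xi)+\eta_\xi^2+32\,\delta\,\frac{\eta^2}{\xi}.
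\]
Here $\partial_\xi$ is the derivative of the composite function. Since $\xi\,d\nu$ is a constant multiple of $d\xi dx_3$, an integration by parts gives
\begin{equation}\label{A1}
A_1\le\int\chi\Big(\frac\xi t\eta_\xi^2+\frac{32\delta}t\eta^2\Big)d\nu-\frac1t\int\xi\chi_\xi\,(B+K_\xi+b\eta_\xi)\,d\nu .
\end{equation}
Since $P$ is increasing in $\eta$,
\begin{equation}\label{A2}
A_2\le\int\chi(\partial_3\eta)^2d\nu-\int b\,\partial_3\eta\,\partial_3\chi\,d\nu .
\end{equation}
For $A_3$ we use the identity
\[
\frac b{r^2}\,w\cdot\nabla(\eta+g)=w\cdot\nabla\Big(\frac B{r^2}\Big)-\frac{2w_r}{r^3}\big(\xi K_\xi-B-\xi g'b\big),
\]
in which $\xi K_\xi-B-\xi g'b=R-(g-\xi g')\eta$. With $\dive w=0$ and \eqref{str}, we obtain
\begin{equation}\label{A3}
A_3=\int\chi\,(w\cdot\nabla V)\cdot w\,dx+\int\chi\frac{2w_r}{r}R\,d\nu+\int B\,w\cdot\nabla\chi\,d\nu .
\end{equation}
By Lemma \ref{lemK} (ii),
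\begin{equation}\label{Rest}
\int\frac{2|w_r|}{r}|R|\,d\nu\le\frac{C|\beta|\sqrt\delta}{t}\|w_r\|\Big(\int K\,d\nu\Big)^{1/2}\le\frac{C|\beta|\sqrt\delta}{t}H .
\end{equation}

We integrate in time and remove the cutoff, first in $\xi$. Let $\chi_1=1$ on $[1/j,j]$ and $\chi_1=0$ outside $[1/(2j),2j]$, with $|\xi\chi_1'|\le C$. Let $D_j$ be the support of $\chi_1'\chi_2$. By \eqref{equiv}, the terms of \eqref{A1} and \eqref{A3} which contain $\chi_1'$ are at most a constant, independent of $j$, times
\[
\int_s^T\!\!\int_{D_j}\Big(|\eta|+\eta^2+\frac{\eta^2}\xi+\xi\eta_\xi^2+r|w_r||\eta|\Big)d\nu\,d\tau .
\]
The last four summands are integrable over the whole space by \eqref{eta}, so their integrals over $D_j$ tend to zero as $j\to\infty$. The same is true for the first summand by the Cauchy-Schwarz inequality, since $\nu(D_j)$ is bounded for fixed $\chi_2$.

Next let $\chi_2=1$ on $[-Z,Z]$, with $|\chi_2'|\le C/Z$. The terms of \eqref{A2} and \eqref{A3} which contain $\chi_2'$ are at most
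\[
\frac{C}{\delta Z}\int_s^T\big(\|w\|\|\nabla w\|+\|w\|_{L^3}^3\big)d\tau,
\]
and this tends to zero as $Z\to\infty$. The remaining terms converge by dominated convergence. The Claim now follows from \eqref{A1}--\eqref{Rest} and \eqref{eta}.

When \eqref{claim} is added to \eqref{EI}, the stretching terms cancel, and we get
\[
H(t)\le H(s)+C(1+|\beta|)\sqrt\delta\int_s^tH(\tau)\frac{d\tau}\tau .
\]
By Gronwall's inequality and \eqref{equiv},
\[
\|w(T)\|^2\le\frac2\delta\Big(\frac Ts\Big)^{C(1+|\beta|)\sqrt\delta}\|w(s)\|^2 .
\]
The choice $\delta^{-1/2}=2(1+|\beta|)(1+\ln(T/s))$ gives \eqref{log} at time $T$.
\qed

\section{Proof of Theorem \ref{thmH}}\label{sec4}

\noindent\emph{Proof of Theorem \ref{thmH}.}
Let $E=\|f(s)\|^2+\int_s^T\|F\|^2dt$. The energy identity gives
\begin{equation}\label{heat}
\|f(t)\|^2+\int_s^t\|\nabla f\|^2d\tau\le E,\qquad s\le t\le T .
\end{equation}
Let $I$ be the left hand side of \eqref{H}, and let $I_0=\int_s^T\|f/\rho\|^2dt$. Then $I_0\le I$, and $I_0<\infty$ because $s>0$.

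To estimate $f$ away from the axis we integrate in time. The function $m=t/\rho^2$ satisfies $0\le m\le1$, $\partial_tm=r^2/\rho^4$ and $|\nabla m|\le2/\rho$. Testing the equation with $mf$ and using \eqref{heat}, we find
\begin{equation}\label{H1}
\int_s^T\!\!\int\frac{r^2}{\rho^4}|f|^2=\int m|f|^2\,\bigg|_s^T+2\int_s^T\!\!\int(\nabla f+F)\cdot\nabla(mf)\le CE+C\sqrt{EI_0}.
\end{equation}
To reach the axis we integrate by parts in $r$, using $\partial_r(r/\rho)=t/\rho^3$. This gives
\begin{equation}\label{H2}
\int_s^T\!\!\int\frac{t}{r\rho^3}|f|^2\le2\int_s^T\!\!\int\frac{|f||\partial_rf|}{\rho}\le2\sqrt{EI_0}.
\end{equation}
Considering the cases $r^2\ge t$ and $r^2\le t$ separately, we see that
\[
\frac1{r\rho}\le3\Big(\frac{r^2}{\rho^4}+\frac t{r\rho^3}\Big).
\]
So $I_0\le I\le CE+C\sqrt{EI_0}$, by \eqref{H1} and \eqref{H2}. It follows that $I_0\le CE$, and then that $I\le CE$.
\qed

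\medskip

From now on constants may depend on $\alpha$. We need the following result of Gallay and Wayne \cite[Section 4]{GW}; see also \cite[Section 4]{GG}. Let $\mathcal S(t,\tau)$ be the solution operator of the planar linearized vorticity equation
\[
\partial_t\zeta-\Delta\zeta+V\cdot\nabla\zeta+U[\zeta]\cdot\nabla\omega=0\qquad\text{in }\R^2,
\]
where $U[\zeta]$ is given by the Biot-Savart law. Then, for every $\alpha$ and every $\zeta$ with $(1+r^2)\zeta\in L^2(\R^2)$ and $\int\zeta=0$,
\begin{equation}\label{GW}
t^{-1/2}\big\|(r^2+t)\,\mathcal S(t,\tau)\zeta\big\|_{L^2(\R^2)}\le C\Big(\frac\tau t\Big)^{1/4}\tau^{-1/2}\big\|(r^2+\tau)\zeta\big\|_{L^2(\R^2)},\qquad 0<\tau\le t .
\end{equation}
In the self-similar variables of \cite{GW}, this is the exponential decay of the linearized semigroup on the mean zero subspace of the weighted space $L^2(2)$. Any rate below $1/2$ is allowed there, and we have taken $1/4$.

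\begin{cor}\label{corL}
Let $\alpha\in\R$, $0<s<T\le\infty$ and $F\in L^2(\R^3\times(s,T))$. Let $w\in C([s,T),L^2_\sigma)\cap L^2_{loc}([s,T),H^1)$ solve
\begin{equation}\label{lin}
\partial_tw-\Delta w+V\cdot\nabla w+w\cdot\nabla V+\nabla q=\dive F .
\end{equation}
Then, with $C$ depending only on $\alpha$,
\begin{equation}\label{linest}
\sup_{s\le t<T}\|w\|^2+\int_s^T\big(\|\nabla w\|^2+\|w'/\rho\|^2\big)dt\le C\Big(\|w(s)\|^2+\int_s^T\|F\|^2dt\Big).
\end{equation}
If $T=\infty$, then $\|w(t)\|\to0$ as $t\to\infty$.
\end{cor}

\begin{proof}
Let $\mathbb P$ be the Leray projection, and let $v$ solve $\partial_tv=\Delta v+\mathbb P\dive F$ with $v(s)=w(s)$. Since $\mathbb P\dive F=\dive\tilde F$ with $\|\tilde F\|\le\|F\|$, Theorem \ref{thmH} applies to the components of $v$.

We take the Fourier transform in $x_3$, with dual variable $k$, and expand all cylindrical components in the modes $e^{in\theta}$. This decomposition commutes with the equations, and it is orthogonal for each of the spatial norms in \eqref{linest}. Fix $(n,k)$ with $k\ne0$. In the rest of the proof $w,v,F$ denote the corresponding modes, the norms are those of $L^2(\R^2)$, and $\nabla=(\nabla',ik)$. Set
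\[
E_{n,k}=\|w(s)\|^2+\int_s^T\big(\|F\|^2+\|v/\rho\|^2\big)dt .
\]
By Theorem \ref{thmH}, $\sum_n\int E_{n,k}\,dk$ is bounded by the right hand side of \eqref{linest}. So it suffices to bound the left hand side, for each mode, by $CE_{n,k}$.

The energy identities and \eqref{Vb} give $\|v(t)\|^2+\int_s^t\|\nabla v\|^2d\tau\le E_{n,k}$ and
\begin{equation}\label{en}
\frac d{dt}\|w\|^2+\|\nabla w\|^2\le C_1\|w'/\rho\|^2+\|F\|^2 ,
\end{equation}
where $C_1$ depends only on $\alpha$. Let $L=2C_1+2$. The functions $w_1\pm iw_2$ have angular frequencies $n\pm1$, and $\rho^2\ge t$. Therefore
\begin{equation}\label{easy}
L\|w'/\rho\|^2\le\|\nabla w\|^2\qquad\text{if }(|n|-1)^2\ge L\ \text{ or }\ k^2t\ge L .
\end{equation}
In these cases the first term on the right of \eqref{en} is absorbed. It remains to treat $(|n|-1)^2<L$ on the time interval where $k^2t\le L$.

Let $z=w-v$, and let $z'=z^{sol}+z^{pot}$ be the Helmholtz decomposition in $L^2(\R^2)$. Since $\dive'z^{pot}=-ikz_3$, we have $\|z^{pot}\|\le\|z\|$ and $\|\nabla'z^{pot}\|\le|k|\|z\|$. Also $\|\rho^{-2}\|\le Ct^{-1/2}$. By H\"older's and Ladyzhenskaya's inequalities,
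\begin{equation}\label{pot}
\|\nabla'z^{pot}\|^2+\|z^{pot}/\rho\|^2\le Ca(t)\|z\|^2,\qquad a(t)=k^2+|k|t^{-1/2}.
\end{equation}
Note that $\int_0^{L/k^2}a\,dt=L+2\sqrt L$ does not depend on $k$.

Next let $\zeta=\partial_1z_2-\partial_2z_1$, so that $z^{sol}=U[\zeta]$ and $\zeta(s)=0$. The third component of $\operatorname{curl}(V\cdot\nabla w+w\cdot\nabla V)$ is $\Omega\,\partial_\theta(\partial_1w_2-\partial_2w_1)+\dive'(\omega w')$. Hence
\[
\partial_t\zeta-\Delta'\zeta+k^2\zeta+V\cdot\nabla\zeta+U[\zeta]\cdot\nabla\omega=h,
\]
where
\[
h=-in\Omega\,(\partial_1v_2-\partial_2v_1)-\dive'\big(\omega(v'+z^{pot})\big).
\]
Both terms of $h$ have mean zero on $\R^2$. Since $n$ is bounded, \eqref{Vb} and \eqref{pot} give
\begin{equation}\label{hest}
\|\rho^2h\|^2\le C\big(\|\nabla v\|^2+\|v/\rho\|^2+a\|z\|^2\big).
\end{equation}

If $\varphi$ has mean zero, then $\|U[\varphi]\|\le Ct^{-1/2}\|\rho^2\varphi\|$. Indeed, by scaling we may take $t=1$, and then $\hat\varphi\in H^2(\R^2)\subset C^{1/2}$ vanishes at the origin. In particular, the function
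\[
\int_s^te^{-k^2(t-\tau)}\mathcal S(t,\tau)h(\tau)\,d\tau
\]
has its velocity in the energy class. By uniqueness in that class for the linearized planar equations, it equals $\zeta(t)$. So \eqref{GW} gives
\[
\|z^{sol}(t)\|\le C\int_s^t\Big(\frac\tau t\Big)^{1/4}\tau^{1/2}\|(\rho^2h)(\tau)\|\,\frac{d\tau}\tau .
\]
By Young's inequality for the measure $d\tau/\tau$,
\begin{equation}\label{sol}
\int_s^t\|z^{sol}/\rho\|^2d\tau\le\int_s^t\|z^{sol}\|^2\frac{d\tau}\tau\le C\int_s^t\|\rho^2h\|^2d\tau .
\end{equation}

Since $w'=v'+z^{sol}+z^{pot}$ and $\|z\|^2\le2\|w\|^2+2E_{n,k}$, the estimates \eqref{pot}--\eqref{sol} yield
\[
\int_s^t\|w'/\rho\|^2d\tau\le CE_{n,k}+C\int_s^ta\|w\|^2d\tau\qquad\text{for }k^2t\le L .
\]
We insert this in \eqref{en} and apply Gronwall's inequality. This gives the required bound up to the time $L/k^2$, and \eqref{en} and \eqref{easy} extend it to later times. Thus \eqref{linest} holds.

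Finally let $T=\infty$. For $k^2t\ge L$, \eqref{en} and \eqref{easy} give
\[
\frac d{dt}\|w\|^2+\frac{k^2}2\|w\|^2\le\|F\|^2 .
\]
So each mode with $k\ne0$ tends to zero. Its squared norm is at most $CE_{n,k}$, and the last assertion follows by dominated convergence in $(n,k)$.
\end{proof}

\section{Proof of Theorem \ref{thmS} and Theorem \ref{thmL}}\label{sec5}

\noindent\emph{Proof of Theorem \ref{thmS}.}
The scaling leaves $V$ and $t_0^{-1/4}\|w_0\|$ unchanged, so we may assume that $t_0=1$. Let $\epsilon=\|w_0\|\le\epsilon_0$. By \eqref{EI}, \eqref{str} and Gronwall's inequality,
\[
\sup_{1\le t\le2}\|w\|^2+\int_1^2\|\nabla w\|^2dt\le C\epsilon^2 .
\]
Hence there is an admissible $s\in(1,2)$ with $\|w(s)\|_{H^1}\le C\epsilon$, and $w$ is a strong solution on a maximal interval $[s,T^*)$. For $s\le T<T^*$ let
\[
Y(T)=\sup_{s\le t\le T}\big(\|w\|^2+t\|\nabla w\|^2\big)+\int_s^T\big(\|\nabla w\|^2+\|w'/\rho\|^2\big)dt .
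\]
The field $w$ solves \eqref{lin} with $F=-w\otimes w$, and
\begin{equation}\label{F}
\int_s^T\|F\|^2dt\le C\int_s^T\|w\|\|\nabla w\|^3dt\le CY(T)^2 .
\end{equation}
Next we multiply \eqref{W} by $-\Delta w$. We have $\|w\cdot\nabla w\|\le C\|\nabla w\|^{3/2}\|\Delta w\|^{1/2}$ and, by \eqref{Vb},
\[
\|V\cdot\nabla w\|+\|w\cdot\nabla V\|\le Ct^{-1/2}\big(\|\nabla w\|+\|w'/\rho\|\big).
\]
It follows that
\begin{equation}\label{grad}
\frac d{dt}\big(t\|\nabla w\|^2\big)\le C\big(\|\nabla w\|^2+\|w'/\rho\|^2+t\|\nabla w\|^6\big).
\end{equation}
Corollary \ref{corL}, \eqref{F} and \eqref{grad} give
\[
Y(T)\le C\big(\epsilon^2+Y(T)^2+Y(T)^3\big).
\]
The function $Y$ is continuous and $Y(s)\le C\epsilon^2$. If $\epsilon_0$ is small, we conclude that $Y(T)\le C\epsilon^2$ for all $T<T^*$. Hence $T^*=\infty$, and $\|w(t)\|\le C\|w_0\|$ for all $t\ge1$.

By \eqref{F}, $F\in L^2(\R^3\times(s,\infty))$, so $\|w(t)\|\to0$ by Corollary \ref{corL}. Since $\|\nabla w\|^2$ is integrable on $(s,\infty)$, we have $\liminf_{t\to\infty}t\|\nabla w\|^2=0$. The right hand side of \eqref{grad} is also integrable, so $t\|\nabla w\|^2\to0$. This proves \eqref{decay}.
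\qed

\medskip

\noindent\emph{Proof of Theorem \ref{thmL}.}
In case (i), Proposition \ref{propE} gives $\|w(t)\|=O(\ln t)$ as $t\to\infty$. In case (ii) we have $|\beta|<e$, and \eqref{EI} and \eqref{str} give
\[
\|w(t)\|\le\Big(\frac t{t_0}\Big)^{|\beta|/(4e)}\|w_0\| .
\]
In both cases $t^{-1/4}\|w(t)\|\to0$. So there is an admissible time $t_1$ with $\|w(t_1)\|\le\epsilon_0t_1^{1/4}$. The restriction of $w$ to $[t_1,\infty)$ is a weak solution, and Theorem \ref{thmS} applies to it.
\qed

\end{document}
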